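\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\E{\mathcal E}
\def\V{\mathcal V}
\def\W{\mathcal W}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\cS{\mathcal S}
\def\cB{\mathcal B}
\def\Id{\mathrm{Id}}
\def\e{\varepsilon}
\def\a{\alpha}
\def\la{\lambda}
\def\ee{\mathbf e}

\begin{document}

\title[Normal forms beyond narrow spectrum]{Non-stationary normal forms beyond narrow spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

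\begin{abstract}
We study continuous normal forms for uniformly contracting smooth extensions with arbitrary Mather spectrum. A polynomial normal form exists in every regularity above a critical value determined by the Lyapunov exponents, and this value is optimal for every linear part for which it exceeds one. We introduce a pointwise narrow band condition, which asks that each bundle of a dominated splitting be fiber bunched. Under this condition the normal form lies in a finite-dimensional group, and we describe its non-uniqueness, the centralizer, and the homogeneous structures on the leaves of a contracting foliation. Over a mixing hyperbolic base the condition is also necessary: it holds if and only if all extensions with nearby linear part have finite-dimensional normal forms.
\end{abstract}

\maketitle

\section{Introduction}

By Sternberg's theorem \cite{St}, a smooth contracting germ is smoothly conjugate to a polynomial map. Rigidity problems call for a version in which the germ varies along the orbits of a homeomorphism $f$ of a compact space $X$. One is given contractions $\cF_x:\E_x\to\E_{fx}$ between the fibers of a vector bundle, for example the restrictions of $f$ to the leaves of a contracting foliation. One looks for coordinates $\cH_x$, continuous in $x$, in which the maps
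\begin{equation}\label{form}
\cP_x=\cH_{fx}\circ\cF_x\circ\cH_x^{-1}
\end{equation}
are polynomial. Such a normal form is most useful when the maps $\cP_x$ lie in a finite-dimensional group, since it then defines an invariant geometric structure.

\vskip.2cm

Linear normal forms were found by Katok and Lewis \cite{KL} for one-dimensional fibers, and by Sadovskaya \cite{S} under pointwise $1/2$ pinching; see also \cite{KS06}. Guysinsky and Katok \cite{GK,G} obtained polynomial normal forms when the Mather spectrum has narrow bands, and Feres \cite{F} recast them in terms of generalized connections. Kalinin and Sadovskaya \cite{KS16} showed that they give homogeneous structures on leaves. The closest result to ours is due to Kalinin \cite{K}. Under a more restrictive spectral assumption, he obtained sub-resonance and resonance normal forms in H\"older regularity and described their non-uniqueness and the centralizer. Applications such as \cite{DWX,KS25} rely on pinching or on narrow spectrum.

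\vskip.2cm

For non-uniform contractions no spectral assumption is needed, but the coordinates are only measurable in $x$ \cite{KS17,M,BEFR}. There is also a theory for sequences of holomorphic contractions, in which conjugacy of high enough jets implies conjugacy \cite{BDM}. Abate, Abbondandolo and Majer \cite{AAM} found triangular normal forms of subexponential growth for such sequences, under a condition on the diagonal entries that is related to ours. They also gave a sequence in dimension two, in which the fast and slow directions are repeatedly exchanged, with no bounded conjugacy to triangular maps.

\vskip.2cm

Our goal is to determine how much of the continuous theory survives when the spectrum is not narrow. Existence of a polynomial form and the bootstrap of regularity for the centralizer hold for all contractions, above a critical regularity that cannot be lowered (Theorems \ref{general} and \ref{critical}). The finite-dimensional theory holds under a pointwise condition which contains both $1/2$ pinching and narrow band spectrum (Theorems \ref{main} and \ref{foliation}). This condition is automatic for a dominated splitting into lines, whatever the contraction rates. Theorems \ref{general} and \ref{main} contain all parts of the main theorem of \cite{K}, with lower regularity thresholds.

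One would like to drop the spectral condition altogether. We show that this is impossible, even for strong stable foliations of $C^\infty$ Anosov diffeomorphisms (Theorem \ref{example}). Moreover, over a mixing hyperbolic base our condition describes exactly the interior of the set of linear parts for which finite-dimensional normal forms always exist (Theorem \ref{necessity}). We do not prove this converse over other bases, and for foliations we give only the example.

The positive results follow the classical scheme of \cite{St,GK,K}: normalize a jet, then solve a fixed point problem. The negative ones rest on an estimate for the growth of derivatives, which any finite-dimensional normal form must satisfy. To violate it we use the transitions of Bonatti, D\'iaz and Pujals \cite{BDP} and exchange fast and slow directions, as in the example of \cite{AAM}.

\section{Pinching and narrow spectrum}\label{known}

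For comparison we recall the earlier hypotheses. They concern the derivative $F_x=D_0\cF_x$ and its iterates $F^n_x=F_{f^{n-1}x}\cdots F_x$. Pointwise $1/2$ pinching \cite{S} means that
\begin{equation}\label{pinch}
\|(F^n_x)^{-1}\|\,\|F^n_x\|^2\to0\quad\text{uniformly in }x .
\end{equation}
The narrow band condition of \cite{GK} asks that the logarithms of the moduli of the Mather spectrum lie in disjoint intervals $[\la_1,\mu_1],\dots,[\la_\ell,\mu_\ell]\subset(-\infty,0)$, listed in increasing order, with
\begin{equation}\label{GKband}
\mu_i-\la_i<|\mu_\ell|\quad\text{for all } i .
\end{equation}
In \cite[Theorem 4.3]{K} the intervals are $[\chi_i-\e,\chi_i+\e]$. Here $\e$ is so small that each nonzero number $\chi_i-\sum s_j\chi_j$, with integers $s_j\ge0$, keeps its sign when the rates vary in these intervals. The regularity $r$ of $\cF$, and that of a commuting extension, must satisfy
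\begin{equation}\label{Kreg}
r>(\chi_1-\e)/(\chi_\ell+\e).
\end{equation}
Condition \eqref{pinch} compares rates along one orbit, but allows only one band. Conditions \eqref{GKband} and \eqref{Kreg} allow several bands, but compare rates along different orbits.

\section{Preliminaries and notations}

\subsection{Smooth extensions}
Let $\E$ be a continuous vector bundle of rank $m$ over a compact metric space $X$, with a continuous Riemannian metric. We write $B_{x,\rho}$ for the closed ball of radius $\rho$ about $0$ in $\E_x$. Let $r=N+\a$, where $N\ge1$ is an integer and $0\le\a\le1$. For a map $u$ on a ball put
$$[u]_\a=\sup_{t\ne t'}\frac{|u(t)-u(t')|}{|t-t'|^\a}.$$
For extensions one may instead take the supremum only over pairs with $t'=0$, as in \cite{K}. All proofs work with either convention.

A \emph{$C^r$ extension} of a homeomorphism $g$ of $X$ is a family of $C^N$ embeddings $\cG_x:B_{x,\rho}\to\E_{gx}$ with $\cG_x(0)=0$, continuous in $x$ in the $C^N$ topology, such that $\sup_x[D^N\cG_x]_\a<\infty$. It is $C^\infty$ if this holds for all $N$. Extensions which agree near the zero section are identified. A \emph{coordinate change} is an extension of the identity with $D_0\cH_x=\Id$. A \emph{polynomial extension} consists of polynomial maps of bounded degree with continuous coefficients. Jets are always taken at $0$.

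\subsection{Critical regularity}
A \emph{contraction} is a linear extension $F$ of $f$ with $\|F_x\|<1$ for all $x$. We say that a sequence of functions $a_n$ on $X$ \emph{decays} if $\sup a_n\to0$. Our sequences are continuous and submultiplicative: $a_{k+n}(x)\le a_k(x)\,a_n(f^kx)$. So they decay as soon as $\sup a_n<1$ for one $n$, and then the decay is exponential. Put
$$\beta^r_n(x)=\|(F^n_x)^{-1}\|\,\|F^n_x\|^r .$$
The numbers $r$ for which $\beta_n^r$ decays form an open half-line $(r_c,\infty)$ with $r_c\ge1$. We call $r_c$ the \emph{critical regularity} and put $d=\lfloor r_c\rfloor$. By \cite{Sch}, a sequence $a_n$ as above decays if and only if $\lim\frac1n\int\log a_n\,d\mu<0$ for every ergodic measure $\mu$. Hence
$$r_c=\max_\mu\ \chi_{\min}(\mu)/\chi_{\max}(\mu),$$
where $\chi_{\min}\le\chi_{\max}<0$ are the extreme Lyapunov exponents of $F$.

A point $y$ is \emph{forward $r$-bunched} if $\sup_{k\ge0}\beta^r_n(f^ky)<1$ for some $n$. Let $r_*$ be the infimum of those $r$ for which such points are dense in $X$. Then $1\le r_*\le r_c$. If $f$ is a transitive Anosov diffeomorphism, the stable set of every periodic orbit is dense. In this case $r_*$ is at most the \emph{infimum} of $\chi_{\min}/\chi_{\max}$ over the periodic orbits.

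\subsection{Sub-resonance and resonance polynomials}
Fix a continuous $F$-invariant splitting $\E=\E^1\oplus\dots\oplus\E^\ell$ into bundles of constant rank, possibly with $\ell=1$. Write $F^n_{x,i}$ for the restriction of $F^n_x$ to $\E^i_x$.

A \emph{type} is a pair $\tau=(i,s)$, where $s\in\Z_{\ge0}^\ell$ has degree $|s|=\sum s_j\ge1$. A polynomial map $\E_x\to\E_y$ has type $\tau$ if it takes values in $\E_y^i$ and is homogeneous of degree $s_j$ in the $\E^j_x$-variable for each $j$. Let $\cQ^\tau_x$ be the space of such maps $\E_x\to\E_x$. The operators
$$\Phi^n_x(R)=(F^n_x)^{-1}\circ R\circ F_x^n,\qquad \Phi_x=\Phi_x^1,$$
map $\cQ^\tau_{f^nx}$ to $\cQ^\tau_x$. We norm $\cQ_x^\tau$ by the supremum over the product of the unit balls of the $\E_x^j$. Then
\begin{equation}\label{Phi}
\begin{aligned}
\|\Phi^n_x\|&\le\|(F^n_{x,i})^{-1}\|\prod\nolimits_j\|F^n_{x,j}\|^{s_j},\\
\|(\Phi^n_x)^{-1}\|&\le\|F^n_{x,i}\|\prod\nolimits_j\|(F^n_{x,j})^{-1}\|^{s_j}.
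\end{aligned}
\end{equation}

\begin{definition}
A type is \emph{contracted} if the first bound in \eqref{Phi} decays, and \emph{expanded} if the second one does. It is \emph{sub-resonance} if it is not contracted, and \emph{resonance} if it is neither contracted nor expanded.
\end{definition}

All types of degree greater than $d$ are contracted. The linear types $(i,\ee_i)$, where $\ee_i$ is the $i$-th unit vector of $\Z^\ell$, are resonance types.

\begin{definition}
A set of types $\Sigma$ is \emph{admissible} if it is finite, contains all resonance types, and is closed under substitution: if $(i,s)$ and $(j,s')$ are in $\Sigma$ and $s_j\ge1$, then $(i,s-\ee_j+s')\in\Sigma$. A \emph{$\Sigma$-polynomial} is a sum of terms with types in $\Sigma$. We denote by $\cS^\Sigma_{x,y}$ the set of $\Sigma$-polynomials $\E_x\to\E_y$ with invertible linear part, and put $\cS_x^\Sigma=\cS^\Sigma_{x,x}$.
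\end{definition}

Substituting for one variable at a time shows that compositions of $\Sigma$-polynomials are $\Sigma$-polynomials. The same is true of inverses. For a linear map this follows from the Cayley--Hamilton theorem, after identifying the fibers by a map respecting the splitting. For $\Id+Q$ with $Q$ of order at least two, the iteration $G\mapsto\Id-Q\circ G$ stays among $\Sigma$-polynomials and stabilizes in each degree. Thus $\cS^\Sigma_x$ is a finite-dimensional Lie group of diffeomorphisms of $\E_x$.

\subsection{The pointwise narrow band condition}
The splitting is \emph{dominated} if $\|F^n_{x,i}\|\,\|(F^n_{x,i+1})^{-1}\|$ decays for each $i<\ell$. Then $\|F^n_{x,j}\|\le C\|F^n_{x,i}\|$ for $j\le i$. The subspaces $\V^i_x=\E^1_x\oplus\dots\oplus\E^i_x$ form the \emph{fast flag}, and $V=\V_x^i$ satisfies
\begin{equation}\label{flag}
|F^n_xv|/|F^n_xv'|\to0\ \text{ as } n\to\infty\quad\text{for all } v\in V,\ v'\notin V .
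\end{equation}
No other subspace $V'$ of the same dimension does, as one sees by taking $v\in V\setminus V'$ and $v'\in V'\setminus V$. Backward iterates characterize $\E_x^i\oplus\dots\oplus\E_x^\ell$ in the same way.

\begin{definition}\label{NB}
A dominated splitting is \emph{narrow band} if
\begin{equation}\label{nb}
\|F^n_{x,i}\|\,\|(F^n_{x,i})^{-1}\|\,\|F^n_x\|\quad\text{decays for each } i .
\end{equation}
A contraction is \emph{pointwise narrow band} if it has such a splitting.
\end{definition}

Equivalently, for each ergodic measure $\mu$ the Lyapunov exponents in any one $\E^i$ differ by less than $|\chi_{\max}(\mu)|$. For $\ell=1$ this is \eqref{pinch}. It follows from \eqref{GKband}, and it always holds if the $\E^i$ are lines, or more generally if $F$ is conformal on each of them. Dominated splittings persist and vary continuously under perturbation, so the condition is open in the $C^0$ topology on linear extensions of $f$.

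\begin{lemma}\label{weights}
For a dominated splitting the following are equivalent.
\begin{itemize}
\item[(a)] It is narrow band.
\item[(b)] There are weights $w_1>\dots>w_\ell>0$ such that all sub-resonance types lie in $\Sigma_w=\{(i,s):\sum s_jw_j\le w_i\}$.
\item[(c)] There is an admissible set of types.
\end{itemize}
\end{lemma}

\begin{proof}
Assume (a) and let $(i,s)$ be sub-resonance, so that $|s|\le d$. If $|s|=1$, domination gives $s=\ee_j$ with $j\ge i$. If $|s|\ge2$, then $s_j=0$ for all $j\le i$, since otherwise the first bound in \eqref{Phi} is at most a constant times \eqref{nb}. So (b) holds with $w_i=(d+1)^{\ell-i}$. The set $\Sigma_w$ is finite and closed under substitution, so (b) implies (c).

Assume (c). The type $(i,\ee_i+\ee_\ell)$ is not in the admissible set, because substituting it into itself produces all the types $(i,\ee_i+k\ee_\ell)$. It is not expanded, because its second bound in \eqref{Phi} is at least $1$. Hence it is contracted, which is \eqref{nb}.
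\end{proof}

The sets $\Sigma_w$ in (b) give \emph{sub-resonance groups}. These are the weighted groups of \cite{K,BEFR}, except that the weights need not be close to the contraction rates. The smallest admissible set gives the \emph{resonance group}.

\section{Statements of results}

\begin{assumptions}\label{ass}
The map $f$ is a homeomorphism of a compact metric space $X$, and $\cF$ is a $C^r$ extension of $f$. Its derivative $F$ at the zero section is a contraction, and $r_c<r\le\infty$. Types refer to a fixed $F$-invariant splitting.
\end{assumptions}

\begin{theorem}[Normal forms for arbitrary contractions]\label{general}
Under Assumptions \ref{ass} the following hold.

\noindent{\bf(1)} There is a $C^r$ coordinate change $\cH$ for which \eqref{form} is a polynomial extension $\cP$ of degree at most $d$ with only resonance terms.

\noindent{\bf(2)} If a $C^{r'}$ coordinate change, $r'>r_c$, conjugates $\cF$ to $\cP$ and has the same $d$-jet as $\cH$, then it equals $\cH$.

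\noindent{\bf(3)} Let $g$ be a homeomorphism commuting with $f$. Every $C^{r'}$ extension of $g$, $r'>r_c$, which commutes with $\cF$ is $C^r$.
\end{theorem}

\begin{theorem}[Normal forms under the pointwise narrow band condition]\label{main}
In addition to Assumptions \ref{ass}, suppose that the splitting is narrow band. Then admissible sets exist, and for each admissible $\Sigma$ the following hold.

\noindent{\bf(1)} There is a $C^r$ coordinate change $\cH$ with $\cP_x\in\cS^\Sigma_{x,fx}$ for all $x$.

\noindent{\bf(2)} Let $\cH$ be as in (1), and let $\tilde\cH$ be a $C^{r'}$ coordinate change, $r'>r_*$, which also conjugates $\cF$ to a $\Sigma$-polynomial extension. Then $\tilde\cH_x=G_x\circ\cH_x$ for a continuous family $G_x\in\cS^\Sigma_x$.

\noindent{\bf(3)} Let $\cH$ be as in (1), and let $g$ be a homeomorphism commuting with $f$. If a $C^{r'}$ extension $\cG$ of $g$, $r'>r_*$, commutes with $\cF$, then
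$$\cH_{gx}\circ\cG_x\circ\cH_x^{-1}\in\cS^\Sigma_{x,gx}\quad\text{for all }x.$$
In particular, $\cG$ is $C^r$.
\end{theorem}

\begin{remark}
In the setting of \cite[Theorem 4.3]{K}, the sets $\{\chi_i\le\sum s_j\chi_j\}$ and $\{\chi_i=\sum s_j\chi_j\}$ are admissible, and \eqref{Kreg} implies $r>r_c$. So the sub-resonance and resonance parts of that theorem are two special cases of Theorem \ref{main}.
\end{remark}

\begin{remark}[Global version]\label{global}
In Theorem \ref{main} the maps $\cP_x$ are global diffeomorphisms. Hence the formula $\cH_x=(\cP^n_x)^{-1}\circ\cH_{f^nx}\circ\cF^n_x$ extends $\cH$ to any forward invariant neighborhood of the zero section on which $\cF^n\to0$ locally uniformly. The identities in (2) and (3) extend with it.
\end{remark}

\subsection{Optimality of the assumptions}
In the next theorem $C^{r_c}$ is understood with $N=\lfloor r_c\rfloor$.

\begin{theorem}[Critical regularity]\label{critical}
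Let $F$ be any contraction with $r_c>1$. There is a $C^{r_c}$ extension with derivative $F$ which no $C^{r_c}$ coordinate change conjugates to a $C^\infty$ extension, and in particular to a polynomial one.
\end{theorem}

For the converse to Theorem \ref{main} we use very weak notions of normal form.

\begin{definition}\label{models}
A \emph{bounded atlas} is a family of $C^1$ embeddings $\cH_x:B_{x,\rho}\to\R^m$, with $\cH_x(0)=0$, whose derivatives and their inverses are uniformly bounded. No continuity in $x$ is required. Put $\cP^n_x=\cH_{f^nx}\circ\cF^n_x\circ\cH_x^{-1}$.

The extension $\cF$ has a \emph{model of bounded degree} if, in some bounded atlas, the maps $\cP^n_x$, $x\in X$, $n\ge1$, are polynomials of uniformly bounded degree. It has a \emph{homogeneous model} if, in some bounded atlas, all $\cP^n_x$ are restrictions of elements of one Lie group $G$. Here a neighborhood of $0\in\R^m$ is identified, by an analytic chart, with an open subset of a homogeneous space of $G$.
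\end{definition}

\begin{theorem}[Necessity of the narrow band condition]\label{necessity}
Let $f$ be a topologically mixing Anosov diffeomorphism, or a topologically mixing subshift of finite type with more than one point. For a contraction $F$ over $f$ the following are equivalent.
\begin{itemize}
\item[(a)] $F$ is pointwise narrow band.
\item[(b)] Every $C^\infty$ extension of $f$ whose derivative is sufficiently $C^0$-close to $F$ has a model of bounded degree.
\item[(c)] Every $C^\infty$ extension of $f$ whose derivative is sufficiently $C^0$-close to $F$ has a homogeneous model.
\end{itemize}
If {\rm(a)} fails, there are polynomial extensions of degree two, with derivatives arbitrarily close to $F$, which have neither kind of model.
\end{theorem}

\begin{remark}
Perturbing $F$ cannot be avoided here. Let $F_x=\mathrm{diag}(a(x),b(x))$ with $0<a\le b<1$, where $a=b$ at one fixed point and $a<b^2$ at another. Then (a) fails. Yet Theorem \ref{general} brings every $C^\infty$ extension with derivative $F$ to the form $(at_1+p_x(t_2),\,bt_2)$, whose iterates have degree at most $d$.
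\end{remark}

\subsection{Normal forms for contracting foliations}
Let $f$ be a $C^r$ diffeomorphism of a compact manifold $X$. Let $\W$ be an $f$-invariant continuous foliation with \emph{uniformly $C^r$} leaves. This means that the leaf balls of a fixed radius are given by embeddings which are continuous in $x$ in the $C^N$ topology, and whose $N$-th derivatives have bounded $\a$-H\"older constants in the usual sense. Maps that are uniformly $C^r$ along $\W$ are defined likewise.

\begin{theorem}[Normal forms for contracting foliations]\label{foliation}
Suppose that $F=Df|_{T\W}$ is a pointwise narrow band contraction and $r_c<r\le\infty$. Let $w$ be as in Lemma \ref{weights}(b), and put $\cS=\cS^{\Sigma_w}$.

\noindent{\bf(1)} There are uniformly $C^r$ diffeomorphisms $\cH_x:\W_x\to T_x\W$, with $\cH_x(x)=0$ and $D_x\cH_x=\Id$, such that $\cP_x=\cH_{fx}\circ f\circ\cH_x^{-1}\in\cS_{x,fx}$. They can be chosen so that $\cP_x$ has only resonance terms.

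\noindent{\bf(2)} Any two such families differ by a continuous family $G_x\in\cS_x$.

\noindent{\bf(3)} Let $g$ be a homeomorphism which commutes with $f$, preserves $\W$, and is a uniformly $C^{r'}$ diffeomorphism along $\W$ with $r'>r_*$. Then $\cH_{gx}\circ g\circ\cH_x^{-1}\in\cS_{x,gx}$.

\noindent{\bf(4)} For $y\in\W_x$, the map $\cH_y\circ\cH_x^{-1}$ is a translation followed by an element of $\cS_{x,y}$.

\noindent{\bf(5)} If $r=\infty$, a family with $\cP_x\in\cS_{x,fx}$ can be chosen so that $\cH_x$ depends smoothly on $x$ along the leaves.
\end{theorem}

Thus the leaves carry invariant homogeneous structures, modeled on the group generated by $\cS_x$ and the translations. Without a spectral condition this fails.

\begin{theorem}\label{example}
There is a $C^\infty$ Anosov diffeomorphism of $\,\T^6$ with a two-dimensional strong stable foliation along which it has neither a model of bounded degree nor a homogeneous model.
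\end{theorem}

\section{Proof of Theorems \ref{general} and \ref{main}}

\subsection{Normalization of jets}\label{jets}
Let $R$ be a continuous section of $\cQ^\tau$, where $\tau$ has degree $n\ge2$. Conjugating an extension by $\Id+R$ does not change its Taylor terms of degree less than $n$. From the term of degree $n$ it subtracts $F_x\circ(R_x-\Phi_xR_{fx})$. If $\tau$ is contracted or expanded, the equation
\begin{equation}\label{homological}
R_x-\Phi_xR_{fx}=Q_x
\end{equation}
has a continuous solution for every continuous section $Q$ of $\cQ^\tau$. It is given, respectively, by
$$R_x=\sum_{k\ge0}\Phi^k_x\,Q_{f^kx}\qquad\text{or}\qquad R_x=-\sum_{k\ge1}(\Phi^k_{f^{-k}x})^{-1}Q_{f^{-k}x}.$$
So, working by increasing degree, we can give the non-resonance terms any prescribed values by polynomial coordinate changes.

\subsection{From jets to conjugacies}
We state uniqueness along a single forward orbit.

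\begin{lemma}\label{unique}
Let $y$ be forward $r$-bunched and $y_k=f^ky$, $k\ge0$. Let $\phi_k,\psi_k:B_{y_k,\rho}\to\E_{y_{k+1}}$ fix $0$, have derivative $F_{y_k}$ there, and have equicontinuous derivatives. Let $K_k,K_k':B_{y_k,\rho}\to\E_{y_k}$ be uniformly Lipschitz and fix $0$. Suppose that both sequences solve $K_{k+1}\circ\phi_k=\psi_k\circ K_k$, and that $|K_k(t)-K'_k(t)|\le C|t|^r$. Then $K_k=K_k'$ on balls of a radius independent of $k$.
\end{lemma}

\begin{proof}
Choose $n$ and $\e>0$ with $\theta=(1+\e)^{1+r}\sup_k\beta^r_n(y_k)<1$. Let $\phi^n_k,\psi^n_k$ be the $n$-fold compositions starting at time $k$. If $\rho'$ is small and $|t|\le\rho'$, then
$$|\phi^n_k(t)|\le(1+\e)\|F^n_{y_k}\|\,|t|,$$
$$|K_kt-K'_kt|\le(1+\e)\|(F^n_{y_k})^{-1}\|\;|\psi^n_k(K_kt)-\psi^n_k(K_k't)| .$$
The last factor equals $|(K_{k+n}-K'_{k+n})(\phi^n_kt)|$. So the bounded sequence $M_k=\sup_{0<|t|\le\rho'}|K_kt-K_k't|/|t|^r$ satisfies $M_k\le\theta M_{k+n}$. Hence it vanishes.
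\end{proof}

\begin{proposition}\label{conjugacy}
Under Assumptions \ref{ass}, let $\cP$ be a polynomial extension with the same $d$-jet as $\cF$. Then $\cF$ is conjugate to $\cP$ by a $C^r$ coordinate change with the $d$-jet of the identity. It is unique among such coordinate changes of class $C^{r'}$, $r'>r_c$.
\end{proposition}

\begin{proof}
Two such coordinate changes differ by $O(|t|^{r''})$ with $r''=\min\{r,r',d+1\}>r_c$. So Lemma \ref{unique} gives uniqueness, and its proof gives a radius that is the same for all $y$.

For existence let $r=N+\a<\infty$; note that $N\ge d$. Types of degree greater than $d$ are contracted, so by Section \ref{jets} we may assume that $\cF$ and $\cP$ have the same $N$-jet. Write $\cP_x=F_x\circ(\Id+Z_x)$. The conjugacy equation for $\Id+h$ is
\begin{equation}\label{fixed}
h=Lh+q-\mathcal N(h),
\end{equation}
where
$$(Lh)_x=F_x^{-1}\circ h_{fx}\circ\cF_x,\qquad q_x=F_x^{-1}\circ(\cF_x-\cP_x),\qquad \mathcal N(h)=Z\circ(\Id+h)-Z .$$

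Let $\cB_\rho$ be the Banach space of families $h_x:B_{x,\rho}\to\E_x$ with zero $N$-jet, continuous in $x$ in the $C^N$ topology, with finite norm $\|h\|=\sup_x[D^Nh_x]_\a$. It contains $q$, whose norm does not increase as $\rho$ decreases. We write $\|\cdot\|_0$ for the supremum norm. For $\rho\le1$ the mean value theorem gives
\begin{equation}\label{lower}
\|D^Nh\|_0\le\rho^\a\|h\|,\qquad \|D^jh\|_0+[D^jh]_\a\le3\rho\|h\|\quad\text{for } j<N .
\end{equation}

Fix $n$. By the chain rule, $D^N(h\circ\cF^n)$ is the sum of
$$(D^Nh\circ\cF^n)(D\cF^n,\dots,D\cF^n)$$
and of terms involving $D^jh$ with $j<N$. By \eqref{lower}, the latter have seminorm $O(\rho)\|h\|$. The seminorm of the displayed term is at most
$$\|h\|\,\|D\cF_x^n\|_0^{N+\a}+C\rho^\a\|h\|\,[D\cF_x^n]_\a .$$
The second summand is $o(1)\|h\|$ as $\rho\to0$. This is clear for $\a>0$, and for $\a=0$ we have $[D\cF^n_x]_0\to0$ uniformly. Therefore
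$$\|L^n\|\le\sup_x\beta^r_n(x)+o(1)\quad\text{as }\rho\to0 .$$
Since $r>r_c$, it follows that $\|(\Id-L)^{-1}\|\le C_0$ on $\cB_\rho$, with $C_0$ independent of small $\rho$.

Next, $\mathcal N(h)-\mathcal N(h')=u\cdot(h-h')$, where
$$u=\int_0^1DZ\circ\big(\Id+h'+s(h-h')\big)\,ds .$$
For $h,h'$ in a ball of fixed radius in $\cB_\rho$, the function $u$ is bounded in $C^r$ and vanishes at $0$. Hence $\|u\|_0=O(\rho)$ and $[u]_\a=O(\rho^{1-\a})$. The Leibniz rule and \eqref{lower} now show that $\mathcal N$ has Lipschitz constant $O(\rho)$ on this ball. Also $\mathcal N(0)=0$. So for small $\rho$ the map $h\mapsto(\Id-L)^{-1}(q-\mathcal N(h))$ is a contraction of the ball of radius $2C_0\|q\|$. Its fixed point solves \eqref{fixed}.

If $r=\infty$, the solutions $\cH$ obtained for different $N$ agree near the zero section, by uniqueness. The relation $\cP^n_x\circ\cH_x=\cH_{f^nx}\circ\cF^n_x$ then shows that $\cH$ is $C^N$ for all $N$ on one fixed neighborhood.
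\end{proof}

\subsection{Proof of Theorem \ref{general}}
By Section \ref{jets} we can remove all non-resonance terms of degree at most $d$. Let $\cP$ be the Taylor polynomial of degree $d$ of the resulting extension. Proposition \ref{conjugacy} gives (1), and Lemma \ref{unique} gives (2) as in the proof of that proposition.

For (3) we use the reduction from \cite{K}. Let $\cG$ be the commuting extension and $\Gamma_x=D_0\cG_x$. Put
\begin{equation}\label{reduction}
K_x=\Gamma_x^{-1}\circ\cH_{gx}\circ\cG_x\circ\cH_x^{-1},\qquad\tilde\cP_x=\Gamma_{fx}^{-1}\circ\cP_{gx}\circ\Gamma_x .
\end{equation}
Then $K$ is a coordinate change of class $C^{\min\{r,r'\}}$, and commutation gives $K_{fx}\circ\cP_x=\tilde\cP_x\circ K_x$. Let $J$ be the Taylor polynomial of $K$ of degree $d$. Then $K\circ J^{-1}$ has the $d$-jet of the identity and conjugates the $C^\infty$ extension $J\circ\cP\circ J^{-1}$ to the polynomial extension $\tilde\cP$. By Proposition \ref{conjugacy} it is $C^\infty$. So $K$ is $C^\infty$ and $\cG$ is $C^r$. \qed

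\subsection{Conjugacies between normal forms}

\begin{lemma}\label{polynomial}
Let $\Sigma$ be admissible, let $y$ be forward $r$-bunched with $r=N+\a$, and put $y_k=f^ky$. Let $k$ run over $\Z$, or, if all types outside $\Sigma$ are contracted, over $\Z_{\ge0}$. Let $P_k,\tilde P_k\in\cS^\Sigma_{y_k,y_{k+1}}$ be bounded sequences with linear parts $F_{y_k}$. Let $K_k$ be bounded in $C^r(B_{y_k,\rho})$, with
$$K_k(0)=0,\qquad D_0K_k=\Id,\qquad K_{k+1}\circ P_k=\tilde P_k\circ K_k .$$
Then $K_0$ agrees near $0$ with some $G_0\in\cS^\Sigma_y$. They also agree at each point whose orbit under the maps $P_k$ tends to $0$, provided that the conjugacy equation holds along this orbit.
\end{lemma}

\begin{proof}
Let $K_k^{(n)}$ be the Taylor term of degree $n$, and let $J_k$ be the sum of the terms of lower degree. For $2\le n\le N$, the part of degree $n$ of the conjugacy equation is
\begin{equation}\label{degree}
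K^{(n)}_k-\Phi_{y_k}K^{(n)}_{k+1}=F_{y_k}^{-1}\circ\big(J_{k+1}\circ P_k-\tilde P_k\circ J_k\big)^{(n)} .
\end{equation}
Suppose inductively that the $J_k$ are $\Sigma$-polynomials. Then so is the right side. Hence for $\tau\notin\Sigma$ the $\tau$-components $R_k$ of $K_k^{(n)}$ form a bounded solution of $R_k=\Phi_{y_k}R_{k+1}$. If $\tau$ is contracted, letting $k\to+\infty$ shows that this solution vanishes. If $\tau$ is expanded, we let $k\to-\infty$. Thus the $N$-jets of the $K_k$ are $\Sigma$-polynomials.

The set $\Sigma$ may contain types of degree $n>N$. In these degrees we \emph{define} $K^{(n)}_k$, for $k\ge0$, by solving \eqref{degree} with the first series of Section \ref{jets}. It converges uniformly in $k$, because $n\ge r$ and $y$ is forward $r$-bunched, and its sum is a $\Sigma$-polynomial. We stop at the largest degree occurring in $\Sigma$.

This gives a bounded sequence $G_k\in\cS^\Sigma_{y_k}$ with the same $N$-jets as $K_k$. The $\Sigma$-polynomials $G_{k+1}\circ P_k$ and $\tilde P_k\circ G_k$ agree in all degrees occurring in $\Sigma$, so they are equal. By Lemma \ref{unique}, $K_k=G_k$ on balls of a fixed radius. The last claim follows because the $\tilde P_k$ are injective.
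\end{proof}

\subsection{Proof of Theorem \ref{main}}
Admissible sets exist by Lemma \ref{weights}, and part (1) follows from Theorem \ref{general}(1).

For (2), put $K=\tilde\cH\circ\cH^{-1}$. It is $C^{r''}$ for some finite $r''>r_*$, and it conjugates two $\Sigma$-polynomial extensions. Fix $\rho$ so small that the conjugacy equation holds on the balls $B_{x,\rho}$ and $\cP$ contracts them. By Lemma \ref{polynomial}, $K_y$ is a $\Sigma$-polynomial on $B_{y,\rho}$ for every forward $r''$-bunched $y$. These points are dense, $K_y$ is continuous in $y$, and the $\Sigma$-polynomials form a continuous bundle of finite rank. So the same holds for all $y$.

For (3), note that $F^n_{gx}\Gamma_x=\Gamma_{f^nx}F^n_x$ and that $\Gamma$ and $\Gamma^{-1}$ are bounded. By \eqref{flag} and its backward version, $\Gamma$ preserves the splitting. Hence $\tilde\cP$ in \eqref{reduction} is a $\Sigma$-polynomial extension. Part (2), applied to $\cP$, gives $K_x\in\cS^\Sigma_x$. Thus $\cH_{gx}\circ\cG_x\circ\cH_x^{-1}=\Gamma_x\circ K_x\in\cS^\Sigma_{x,gx}$. \qed

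\section{Proof of Theorem \ref{critical}}

Let $r=r_c$ and $\beta_n=\beta^r_n$. This sequence does not decay. It grows subexponentially, since $\beta_n^{r+\e}$ decays for each $\e>0$. We claim that for every $j\ge1$ there are $x_j$ and $n_j$ with
\begin{equation}\label{ratio}
\sum_{k<n_j}\beta_k(x_j)\ge j^2\big(1+\beta_{n_j}(x_j)\big).
\end{equation}
Otherwise the sums $\sigma_n(x)=\sum_{k<n}\beta_k(x)$ satisfy $\sigma_n\le C(1+\beta_n)$ for some $C$. If $\sigma_n(x)$ ever reaches $2C$, then from that time on $\sigma_{n+1}\ge(1+\frac1{2C})\sigma_n$, which contradicts subexponential growth. So $\sigma_n\le2C$ always. Submultiplicativity then gives $\beta_n(x)\le2C\beta_k(x)$ for $k<n$, whence $n\beta_n\le4C^2$. This is impossible, as $\beta_n$ does not decay.

For each $j$, abbreviate $F^k=F^k_{x_j}$. From orthonormal bases we can choose a unit vector $t_j\in\E_{x_j}$ and a unit covector $\eta_j$ such that
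\begin{equation}\label{basis}
\sum_{k<n_j}|F^kt_j|^r\,\|\eta_j\circ(F^k)^{-1}\|\ge c\sum_{k<n_j}\beta_k(x_j),
\end{equation}
where $c>0$ depends only on $m$ and $r$. Take continuous sections $v_{jk}$ of $\E$, of norm at most $1$, such that the covector $\eta_j\circ(F^k)^{-1}$ attains its norm at $v_{jk}(f^kx_j)$.

Let $\xi=\max\|F_x\|<1$. Let $\zeta$ be a smooth function supported in $(\xi^{1/3},\xi^{-1/3})$ and equal to $1$ near $1$. For numbers $\e_j>0$ put $\rho_{jk}=\e_j|F^kt_j|$ and
$$\varphi_x(t)=\sum_{j\ge1}\frac1j\sum_{k<n_j}\rho_{jk}^{\,r}\;\zeta\big(|t|/\rho_{jk}\big)\,v_{jk}(x),\qquad\cF_x=F_x\circ(\Id+\varphi_x).$$
If the $\e_j$ decrease fast enough, the summands have disjoint supports. Then $\|D^i_t\varphi_x\|=o(|t|^{r-i})$ for each $i$, uniformly in $x$. So $\cF$ is a $C^r$ extension with the same $d$-jet as $F$.

The bound $|\varphi_x(t)|\le C|t|^r$ does not depend on the choice of the $\e_j$. Therefore $\cF^k_{x_j}(\e_jt_j)=\e_jF^kt_j+O(\e_j^r)$ for $k\le n_j$, with a constant depending only on $F$ and $n_j$. As $r>1$, we can take $\e_j$ so small that $\varphi$ equals $j^{-1}\rho_{jk}^{\,r}v_{jk}$ at these points for $k<n_j$, and that $|\cF^{n_j}_{x_j}(\e_jt_j)|\le2\e_j\|F^{n_j}\|$. Put
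$$\Delta_j=(F^{n_j})^{-1}\cF^{n_j}_{x_j}(\e_jt_j)-\e_jt_j=\sum_{k<n_j}(F^k)^{-1}\varphi_{f^kx_j}\big(\cF^k_{x_j}(\e_jt_j)\big).$$
By \eqref{ratio} and \eqref{basis},
\begin{equation}\label{big}
\eta_j(\Delta_j)\ge c\,j\,\e_j^r\big(1+\beta_{n_j}(x_j)\big).
\end{equation}

Suppose that a $C^r$ coordinate change conjugates $\cF$ to a $C^\infty$ extension. Composing it with the inverse of its Taylor polynomial of degree $d$, we may assume that it has the $d$-jet of the identity. The $C^\infty$ extension then has the $d$-jet of $F$, so by Proposition \ref{conjugacy} we may replace it by $F$. Thus $\Id+h$ conjugates $\cF$ to $F$, where $|h_x(t)|\le M|t|^r$. For large $j$ this gives
$$|\Delta_j|=\big|h_{x_j}(\e_jt_j)-(F^{n_j})^{-1}h_{f^{n_j}x_j}\big(\cF^{n_j}_{x_j}(\e_jt_j)\big)\big|\le M\e_j^r\big(1+2^r\beta_{n_j}(x_j)\big),$$
which contradicts \eqref{big}. \qed

\section{Proof of Theorem \ref{foliation}}

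\subsection{Parts (1)--(3)}
Fix a smooth metric on $X$. Let $\pi_x$ be $\exp_x^{-1}$ followed by the orthogonal projection to $T_x\W$, restricted to a small ball in $\W_x$. These are uniformly $C^r$ charts, and $\cF_x=\pi_{fx}\circ f\circ\pi_x^{-1}$ is a $C^r$ extension. We apply Theorems \ref{general} and \ref{main} and extend the coordinates to whole leaves as in Remark \ref{global}.

It remains to see that $\cH_x$ is onto. The $\E^i$-component of $\cP_x(t)$ is $F_xt_i$ plus a polynomial in $t_{i+1},\dots,t_\ell$ without constant term. Downward induction on $i$ shows that $\cP^n_x(t)\to0$ for every $t$, and surjectivity follows.

\subsection{Part (4)}
Put $x_k=f^kx$, $y_k=f^ky$, and $z_k=\cH_{x_k}(y_k)$, so that $z_k\to0$. Define
$$\hat P_k(t)=\cP_{x_k}(z_k+t)-z_{k+1},\qquad\hat K_k(t)=\cH_{y_k}\circ\cH_{x_k}^{-1}(z_k+t),\qquad\Gamma_k=D_0\hat K_k .$$
Then $\hat K_{k+1}\circ\hat P_k=\cP_{y_k}\circ\hat K_k$. The maps $\hat K_k$ are bounded in $C^r$ on balls of fixed radius, and $\Gamma_k^{\pm1}$ are bounded. Lowering the exponents $s_j$ of a type in $\Sigma_w$ gives a type in $\Sigma_w$ or a constant. Hence the $\hat P_k$ form a bounded sequence of $\Sigma_w$-polynomials.

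The linear maps $D_0\hat P_k$ preserve the fast flags, and $D_0\hat P_k-F_{x_k}\to0$. Choose $n$ so that, at all points, the norm of $F^n$ on $\V^i$ times the norm of its inverse on $\E/\V^i$ is less than $1/2$. For large $k$, the products of $n$ consecutive maps $D_0\hat P_k$ satisfy the same inequality. So $\V^i_{x_k}$ has property \eqref{flag} for these maps. Since the $\Gamma_k$ conjugate them to the $F_{y_k}$, we get $\Gamma_k\V^i_{x_k}=\V^i_{y_k}$. This means that $\Gamma_k\in\cS_{x_k,y_k}$.

All types outside $\Sigma_w$ are contracted. So the one-sided case of Lemma \ref{polynomial} applies to
$$P_k=\Gamma_{k+1}\circ\hat P_k\circ\Gamma_k^{-1},\qquad\tilde P_k=\cP_{y_k},\qquad K_k=\hat K_k\circ\Gamma_k^{-1}.$$
Every orbit of the maps $P_k$ tends to $0$. Hence $K_0\in\cS_y$ on all of $T_y\W$, and $\hat K_0\in\cS_{x,y}$.

\subsection{Part (5)}
As in \cite{KS16}, we normalize the Taylor terms. Consider the charts $G\circ\cH_y$ with $G\in\cS_y$ and $D_0G=\Id$. There is exactly one of them for which each nonlinear Taylor term of $G\circ\cH_y\circ\pi_y^{-1}$ is orthogonal to the $\Sigma_w$-polynomials of its degree. Indeed, starting from any of these charts, we reach it by composing successively with maps $\Id+R$, where $R$ is a uniquely determined homogeneous $\Sigma_w$-polynomial of degree $2,3,\dots$. The resulting chart is continuous in $y$.

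For $y\in\W_x$, part (4) allows us to start from the chart $(D_y\cH_x)^{-1}\circ(\cH_x-\cH_x(y))$, which is smooth in $y$. The space of $\Sigma_w$-polynomials depends only on the flag $\V^i_y=(D_y\cH_x)^{-1}\V^i_x$, which is also smooth in $y$. Hence so is the normalized chart. \qed

\section{Proof of Theorems \ref{necessity} and \ref{example}}

Suppose that $F$ is pointwise narrow band. Then so is every nearby contraction, and Theorem \ref{main} applies with $\Sigma=\Sigma_w$. Identify each $\E_x$ with $\R^m$ by a linear map which respects the splitting and is isometric on each $\E^i_x$. All $\cP^n_x$ then lie in the group generated by the sub-resonance group and the translations. This is a transitive Lie group of polynomials of degree at most $w_1/w_\ell$. So (a) implies (b) and (c). It remains to prove the last statement of Theorem \ref{necessity}.

\subsection{A growth estimate}
We write $\wedge^k$ for the $k$-th exterior power, and $\asymp$ for equality up to a factor bounded away from $0$ and $\infty$.

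\begin{lemma}\label{growth}
Let $\cF$ be a $C^2$ extension whose derivative is a contraction. If $\cF$ has a model of bounded degree or a homogeneous model, then there are $\rho,C,D>0$ such that
\begin{equation}\label{doubling}
\sup_{|t|\le\rho}\|\wedge^kD_t\cF^n_x\|\le C\sigma^{-D}\sup_{|t|\le\sigma}\|\wedge^kD_t\cF^n_x\|
\end{equation}
for all $x$, $n$, $k$ and $0<\sigma\le\rho$.
\end{lemma}

\begin{proof}
Let $\mathcal U$ be a finite-dimensional space of analytic functions on a ball about $0\in\R^m$. For some $D$, a function in $\mathcal U$ is determined by its $D$-jet. Taylor's formula then shows that its supremum on a fixed smaller ball is at most $C\sigma^{-D}$ times its supremum on the ball of radius $\sigma$. The charts $\cH_x$ are uniformly bi-Lipschitz near $0$. So it suffices to find one such space $\mathcal U$ and, for each $x,n,k$, a matrix function $\Psi$ with entries in $\mathcal U$ such that
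$$\|\wedge^kD_t\cF^n_x\|\asymp\|\Psi(\cH_xt)\|\quad\text{for }|t|\le\rho,$$
with uniform constants. For a model of bounded degree we take $\Psi=\wedge^kD\cP^n_x$.

For a homogeneous model, let $\mathfrak g$ be the finite-dimensional space of analytic vector fields generated by the action of $G$. Choose $m$ fields in $\mathfrak g$ which are independent near $0$, and let $Y(u)$ be the matrix with these columns. Since $G$ preserves $\mathfrak g$, the columns of
$$Y'(u)=(D_u\cP^n_x)^{-1}\,Y(\cP^n_xu)$$
belong to $\mathfrak g$. For small $\rho$ the matrices $Y^{\pm1}$ are bounded at the points in question. Hence $\|\wedge^{m-k}(D_t\cF^n_x)^{-1}\|\asymp\|\wedge^{m-k}Y'(\cH_xt)\|$. Any invertible matrix satisfies $\|\wedge^kM\|=|\det M|\,\|\wedge^{m-k}M^{-1}\|$. Moreover, $|\det D_t\cF^n_x|\asymp|\det F^n_x|$, because $\cF$ is $C^2$ and $\cF^n_xt\to0$ exponentially. So we can take $\Psi=|\det F^n_x|\,\wedge^{m-k}Y'$.
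\end{proof}

\subsection{Words which violate the estimate}
Let $A=\mathrm{diag}(\la_1,\dots,\la_m)$ with $1>\la_1\ge\dots\ge\la_m>0$. Suppose that $a<b$ and
$$\kappa=\la_1\la_a/\la_b>1 .$$
Let $c$ be the cycle $a\mapsto a+1\mapsto\dots\mapsto b\mapsto a$, which fixes the other indices. A \emph{$c$-matrix} is a matrix taking each basis vector $e_k$ to a nonzero multiple of $e_{c(k)}$. Put $S_\e(t)=t+\e\,t_1t_a\,e_b$, so that $A^{-n}\circ S_\e\circ A^n=S_{\e\kappa^n}$.

\begin{lemma}\label{words}
Let $T$ and $T'$ be $c$-matrices and let $T_*=T'\circ S_\e$ with $\e\ne0$. For any $\rho,C,D>0$ there are a finite composition $\Theta$ of the maps $A,T,T_*$ and a number $\sigma\in(0,\rho]$ such that
$$\sup_{|t|\le\rho}\|\wedge^aD_t\Theta\|>C\sigma^{-D}\sup_{|t|\le\sigma}\|\wedge^aD_t\Theta\| .$$
\end{lemma}

\begin{proof}
Fix an integer $J>D$. Constants below may depend on $J$ and $\rho$, but not on the integers $n_j$ or on $R$. Let $h=b-a+1$ and
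$$V_n=T\circ(TA^n)^{h-1}\circ T_*\circ A^n=L_n\circ S_{\e\kappa^n},\qquad L_n=T(TA^n)^{h-1}T'A^n .$$
Put $\nu_k=\la_a\cdots\la_b$ for $a\le k\le b$, and $\nu_k=\la_k^h$ for the other $k$. Then $1>\nu_1\ge\dots\ge\nu_m$. The matrix $L_n$ is a $c$-matrix with $|L_ne_k|\asymp\nu_k^n$, since each index in the cycle visits all of $a,\dots,b$.

For integers $n_1,\dots,n_J\ge0$ put $M_0=\Id$ and $M_j=L_{n_j}\cdots L_{n_1}$. Then
\begin{equation}\label{monomial}
M_je_k=\mu_{jk}\,e_{c^j(k)},\qquad|\mu_{jk}|\asymp\nu_k^{\,n_1+\dots+n_j} .
\end{equation}
We take
$$\Theta=V_{n_J}\circ\dots\circ V_{n_1}=M_J\circ U,\qquad U=U_J\circ\dots\circ U_1,$$
where $U_j=M_{j-1}^{-1}\circ S_{\e\kappa^{n_j}}\circ M_{j-1}$. Let $a_j=c^{1-j}(a)$ and $o_j=c^{1-j}(1)$. Thus $o_j=1$ if $a>1$, and $o_j=a_j$ if $a=1$. Since $c^{1-j}(b)=a_{j+1}$, we have
$$U_j(t)=t+R_j\,t_{o_j}t_{a_j}\,e_{a_{j+1}},\qquad R_j=\kappa^{n_j}\cdot\e\,\frac{\mu_{j-1,o_j}\,\mu_{j-1,a_j}}{\mu_{j-1,a_{j+1}}}.$$
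By \eqref{monomial}, the factor multiplying $\kappa^{n_j}$ is bounded. It is nonzero and depends only on $n_1,\dots,n_{j-1}$. So for every large $R$ we can choose $n_1,\dots,n_J$ successively so that $R\le|R_j|\le\kappa R$ for all $j$.

The map $t\mapsto R\,U(t/R)$ is a polynomial of degree at most $2^J$ with bounded coefficients. Hence $DU$ is bounded for $|t|\le1/R$, and
\begin{equation}\label{upper}
\sup_{|t|\le1/R}\|\wedge^aD_t\Theta\|\le C_1\|\wedge^aM_J\| .
\end{equation}

By induction on $j$, the coordinate of $U_j\circ\dots\circ U_1$ with index $a_{j+1}$ has higher degree than all the others. Its part of top degree is
$$R_1\cdots R_j\,t_1^jt_a\ \text{ if }a>1,\qquad R_1^{2^{j-1}}\cdots R_{j-1}^2R_j\,t_1^{2^j}\ \text{ if }a=1 .$$
Let $u$ be the partial derivative in $t_a$ of the coordinate of $U$ with index $a_{J+1}$. It has degree less than $2^J$ and a coefficient of modulus at least $R^J$. Therefore $\sup_{|t|\le\rho}|u|\ge c_1R^J$.

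The map $U$ does not change $t_1,\dots,t_{a-1}$. So $u$ is the minor of $DU$ with rows $1,\dots,a-1,a_{J+1}$ and columns $1,\dots,a$. The operator $\wedge^aM_J$ permutes the basis multivectors up to factors. By \eqref{monomial}, its factor on $e_1\wedge\dots\wedge e_{a-1}\wedge e_{a_{J+1}}$ has modulus comparable to $\|\wedge^aM_J\|$. Hence
$$\sup_{|t|\le\rho}\|\wedge^aD_t\Theta\|\ge c_2R^J\|\wedge^aM_J\| .$$
Together with \eqref{upper}, this proves the lemma with $\sigma=1/R$ and $R$ large.
\end{proof}

\subsection{Proof of Theorem \ref{necessity}: realizing the words}
We use the shadowing and specification properties of $f$ \cite{KH} and the following result.

\begin{theorem}[Bonatti, Gourmelon and Vivier \cite{BGV}; see also \cite{BB}]\label{BGV}
Given a dimension, a bound $K$, and $\delta>0$, there is $n_0$ with the following property. Let $F$ be a linear cocycle of this dimension over a periodic orbit of period greater than $n_0$, with $\|F^{\pm1}\|\le K$. Then either there is a nontrivial invariant splitting $E'\oplus E''$ with $\|F^{n_0}|_{E'}\|\,\|(F^{n_0}|_{E''})^{-1}\|\le1/2$ at all points, or there is a $\delta$-perturbation of $F$ whose return map has all eigenvalues of the same modulus.
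\end{theorem}

Suppose that $F$ is not pointwise narrow band. Take a dominated splitting with the largest possible number of bundles. Then no $\E^j$ has a nontrivial dominated splitting, and \eqref{nb} fails for some $i$. Fix a small $\delta>0$. All linear perturbations below preserve the splitting and have size $O(\delta)$, so the splitting remains dominated. A perturbation prescribed at finitely many points is extended to small neighborhoods of them by bump functions.

\vskip.1cm
\noindent\emph{Step 1: a periodic orbit with a wide band.}
For each $n$ there is a point $x$ at which the quantity in \eqref{nb} is at least $1$. By specification, there are a number $k$, independent of $n$, and a non-fixed point $p=f^{n+k}p$ which shadows $x,\dots,f^nx$ as closely as we prescribe in advance. We take $n+k$ prime, so that it is the least period of $p$. For $0\le j<n$ we replace $F_{f^jp}$ by $e^\delta F_{f^jx}$, using local identifications of the fibers which preserve the splitting. The blocks $M_j$ of the new return map at $p$ satisfy
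$$\|M_i\|\,\|M_i^{-1}\|\,\|M_\ell\|\ge c_0e^{\delta n},$$
with $c_0>0$ independent of $n$.

For matrices $M',M''$ of norm one, the analytic function $g\mapsto\mathrm{tr}(gM')\,\mathrm{tr}(M''g^{-1})$ does not vanish identically on the $\delta$-ball about $\Id$. By compactness, the maximum of its modulus there is bounded below. So we can compose each $M_j$ with a map $\delta$-close to $\Id$ and make the spectral radii of $M_j^{\pm1}$ at least $c(\delta)\|M_j^{\pm1}\|$. For large $n$, the product of the spectral radii of $M_i$, $M_i^{-1}$ and $M_\ell$ then exceeds $1$.

A further arbitrarily small perturbation makes the eigenvalues simple, with arguments in $\pi\mathbb Q$. Then some power $A$ of the return map is diagonal with positive entries, in a basis adapted to the splitting. We order the entries decreasingly. By domination, $\E^\ell$ comes first and $\E^i$ corresponds to an interval of indices $a,\dots,b$. We have $\la_1\la_a/\la_b>1$, and in particular $a<b$.

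\vskip.1cm
\noindent\emph{Step 2: a conformal periodic orbit.}
Take periodic orbits converging to $X$ in the Hausdorff metric. We apply Theorem \ref{BGV} along them to each restriction of the original $F$ to $\E^j$. The first alternative cannot occur infinitely often, because in the limit it would give a dominated splitting of $\E^j$ over $X$ \cite[Section 1]{BDP}. So we find a periodic point $q$, not on the orbit of $p$, and a $\delta$-perturbation along its orbit whose return map $B$ has eigenvalues of equal modulus on each $\E^j_q$.

Write each block of $B$ as a sum of companion matrices. Moving the roots of their polynomials slightly along the circle makes these roots simple. After this perturbation, $B$ is conformal on each $\E^j_q$ for a suitable inner product.

\vskip.1cm
\noindent\emph{Step 3: two homoclinic loops.}
Choose a heteroclinic orbit from the orbit of $p$ to that of $q$, and one going back. The union $\Lambda$ of these four orbits is compact and countable. So we can trivialize the bundles $\E^j$ near $\Lambda$, using the above basis at $p$. After a small perturbation, which changes nothing on the two periodic orbits, the matrix of $F$ is locally constant near $\Lambda$.

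By shadowing, for each $n$ there is an orbit homoclinic to that of $p$ which stays near $\Lambda$ and makes $n$ extra turns around the orbit of $q$. Along a segment of it which starts and ends near $p$, the product of the matrices is $T_2B^nT_1$, with $T_1,T_2$ independent of $n$. Outside this segment the matrices are those of the orbit of $p$.

Let $\Pi$ be a $c$-matrix with nonzero entries $\pm1$, whose determinant on each block has the same sign as that of $T_2B^nT_1$. Multiply each block of $B^{-n}T_2^{-1}\Pi\,T_1^{-1}$ by a positive number so that its determinant is $1$, and call the result $g$. Since $B$ is conformal on the blocks, $g$ lies in a compact subset of the connected group $\prod_jSL(\E^j_q)$, independent of $n$. Hence $g=g_n\cdots g_1$ in this group, with $\max_k\|g_k-\Id\|\to0$ as $n\to\infty$.

At the start of the $k$-th extra turn, we precompose $F$ with $B^{k-1}g_kB^{1-k}$. Again by conformality, this perturbation is arbitrarily small for large $n$. It changes the product along the segment to $T_2B^ng\,T_1$, which is a $c$-matrix.

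The time spent near $q$ tends to infinity with $n$. So we can do this on two different homoclinic orbits. Let $\Lambda'$ be their union with the orbit of $p$. Their points are isolated in the compact set $\Lambda'$. Hence we can realize the perturbations so that they are constant near the finitely many points involved and vanish near the rest of $\Lambda'$. In the same way we precompose with $S_\e$, $\e\neq0$, near the first point of the second segment. We obtain a polynomial extension $\cF$ of degree two, locally constant near $\Lambda'$, whose derivative is $O(\delta)$-close to the original $F$.

\vskip.1cm
\noindent\emph{Step 4: conclusion.}
Lengthen both segments at both ends by a large multiple of the length of the periodic segment that defines $A$. This composes their maps on both sides with a power of $A$. So these maps have the form $T$ and $T_*$ of Lemma \ref{words}, with a new $\e$. Every concatenation of the two segments and the periodic segment is now a pseudo-orbit in $\Lambda'$ with very small jumps. It is shadowed by an orbit along which $\cF$ is given by exactly the same maps. Thus every finite composition of $A,T,T_*$ equals some $\cF^n_x$ in our trivialization. By Lemma \ref{words}, estimate \eqref{doubling} fails for all $\rho,C,D$. By Lemma \ref{growth}, $\cF$ has neither kind of model. \qed

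\subsection{Proof of Theorem \ref{example}}
Take three disjoint closed discs $D_0,D_1,D_2\subset\T^2$. Let $L$ be a high power of a hyperbolic automorphism with positive eigenvalues, so that every finite sequence of these discs is the itinerary of some point. Let $\la<1$ be the stable eigenvalue of $L^2$. The map $f_0=L\times L^2\times L^2$ of $\T^6$ has a linear two-dimensional strong stable foliation $\W$. Near $\T^2\times\{0\}$ it is given by $(x,t,u)\mapsto(Lx,\la t,\la^{-1}u)$, where $t\in\R^2$ is the coordinate along $\W$.

Let $\psi_0,\psi_1,\psi_2:\T^2\to[0,1]$ be smooth, with $\psi_k=1$ on $D_k$ and with disjoint supports. For $0\le\theta\le1$, let $M(x,\theta)$ be $\mathrm{diag}(\la,\la^{1+2\theta\psi_0(x)})$ followed by the rotation through the angle $\frac\pi2\theta(\psi_1+\psi_2)(x)$. Its singular values lie in $[\la^3,\la]$. Choose a smooth function $\theta(t,u)$ with values in $[0,1]$ and small support, equal to $1$ near $0$, such that $|t|\,\|\partial_t\theta\|$ is uniformly small. A cutoff which varies slowly in $\log|t|$ has this property. With $a=1$, $b=2$ and a small $\e>0$, put
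$$f(x,t,u)=\big(Lx,\ M(x,\theta)\,S_{\e\theta\psi_2(x)}(t),\ \la^{-1}u\big)$$
near $\T^2\times\{0\}$, and $f=f_0$ elsewhere.

The map $f$ preserves $\W$. Its derivative along $\W$ is close to $M(x,\theta)$, so it is invertible and has norm less than $\sqrt\la$. On $T\T^6/T\W$ the derivative acts as that of $f_0$ does. Hence $f$ is a local diffeomorphism homotopic to $f_0$, and therefore a diffeomorphism. It is Anosov, with strong stable foliation $\W$.

Along the invariant torus $\T^2\times\{0\}$, the leaf maps over $D_0$, $D_1$, $D_2$ are, near $t=0$, the maps $A=\mathrm{diag}(\la,\la^3)$, $T$, and $T\circ S_\e$. Here $T$ is $\la$ times the rotation through $\pi/2$, which is a $c$-matrix, and $\kappa=\la^{-1}>1$. All their finite compositions occur, so Lemmas \ref{growth} and \ref{words} complete the proof. \qed

\end{document}
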